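\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1.0in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{Claim}[theorem]{Claim}
\newtheorem{Lemma}[theorem]{Lemma}
\newtheorem{Proposition}[theorem]{Proposition}
\newtheorem{Definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ord}{\operatorname{ord}}

\title{Superlogarithmic Fourier decay for algebraic self-similar measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $\nu$ be a self-similar measure on $\R$ with algebraic contraction ratios. We show that its Fourier transform decays faster than every power of the logarithm whenever the IFS contracts on average at a second place of the field generated by the ratios. Outside finitely many hyperplanes of weights, this condition on the ratios and weights is sharp. In particular, a Bernoulli convolution with algebraic parameter $\lambda\neq\frac12$ has such decay if and only if $\lambda^{-1}$ is neither a Pisot nor a Salem number. The rate is $\exp(-(\log\log|q|)^{2-o(1)})$ in general, and $\exp(-(\log\log|q|)^{3-o(1)})$ for a large class of non-homogeneous systems.
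\end{abstract}

\section{Introduction}

For a Borel probability measure $\nu$ on $\R$ and $q\in\R$, write
$$\cF_q(\nu):=\int \exp(2\pi i qx)\,d\nu(x).$$
One says that $\nu$ is \textit{Rajchman} if $\cF_q(\nu)\to0$ as $|q|\to\infty$. For self-similar measures this property is by now well understood \cite{Salem, LS, Bremont}, but the speed of convergence is not. The general results give bounds of the form $O((\log|q|)^{-\alpha})$ for some, usually small, $\alpha>0$. Applications often ask for more. For instance, the counting theorems of Pollington-Velani-Zafeiropoulos-Zorin \cite{PVZZ} require $\alpha>2$.

In this paper we determine when \textit{every} exponent $\alpha$ is admissible, for algebraic contraction ratios. Let $\Phi=\{f_1,\dots,f_n\}$ be a self-similar IFS,
$$f_i(x)=r_ix+(1-r_i)x_i,\qquad 0<|r_i|<1,$$
whose fixed points $x_i$ are not all equal. Given a strictly positive probability vector $\mathbf p=(p_1,\dots,p_n)$, the corresponding \textit{self-similar measure} is the unique probability measure with $\nu=\sum_ip_i\cdot f_i\nu$. No separation condition is assumed. The class of measures with \textit{superlogarithmic} decay is
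$$\mathcal L_\infty:=\left\{\mu:\ |\cF_q(\mu)|=O_\alpha\left((\log|q|)^{-\alpha}\right)\text{ as }|q|\to\infty,\text{ for every }\alpha>0\right\}.$$

Suppose the $r_i$ are algebraic, and let $\K=\Q(r_1,\dots,r_n)$. To each place $v$ of $\K$, archimedean or not, we attach the Lyapunov exponent
$$\chi_v:=-\sum_{i=1}^np_i\log|r_i|_v .$$
If $v_0$ is the place given by the inclusion $\K\subset\R$, then $\chi_{v_0}>0$. Our main result says that a second positive exponent forces $\nu\in\mathcal L_\infty$.

\begin{theorem}\label{Main}
Let $\Phi$ be a self-similar IFS with algebraic contraction ratios, and let $\nu$ be the self-similar measure corresponding to $\mathbf p$. Assume that one of the following holds:
\begin{enumerate}
\item[(A)] $\chi_v>0$ for some place $v\neq v_0$ of $\K$.
\item[(B)] Some quotient $(x_i-x_j)/(x_{i'}-x_{j'})$ is algebraic and does not belong to $\K$.
\end{enumerate}
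Then there is $c>0$ such that, with $\kappa=2$,
\begin{equation}\label{Eq main}
|\cF_q(\nu)|\leq\exp\left(-c\,\frac{(\log\log|q|)^{\kappa}}{\log\log\log|q|}\right)\quad\text{for all large }|q|.
\end{equation}
If (A) holds at a place $v$ for which the vectors $(\log|r_i|_v)_i$ and $(\log|r_i|)_i$ are not proportional, then \eqref{Eq main} holds with $\kappa=3$. The same bounds, with a smaller $c$, hold for the image of $\nu$ under any $C^2$ diffeomorphism.
\end{theorem}

In case (A) the fixed points are arbitrary real numbers. If $v$ is non-archimedean, the extra condition for $\kappa=3$ just says that $\log|r_i|/\log|r_j|\notin\Q$ for some $i,j$.

Call a place $v$ \textit{active} if $|r_i|_v\neq1$ for some $i$. There are finitely many active places, and $\chi_v=0$ at all the others. The next Theorem shows that condition (A) is the right one.

\begin{theorem}\label{Sharp}
Let $r_1,\dots,r_n$ be algebraic, and suppose that $\chi_v<0$ at every active place $v\neq v_0$. Let $\nu$ be the self-similar measure of the maps $r_ix-1,\ r_ix,\ r_ix+1$, taken with weights $\frac18p_i,\frac34p_i,\frac18p_i$. Then $\nu\notin\mathcal L_\infty$.
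\end{theorem}

Thus, if $\mathbf p$ avoids the finitely many hyperplanes $\{\chi_v=0\}$ with $v$ active, then \textit{all} self-similar measures in which the contraction ratio has law $\sum_i p_i\delta_{r_i}$ lie in $\mathcal L_\infty$ if and only if (A) holds. The answer may depend on the weights. For the ratios $(\frac23,\frac12)$ we have $\chi_2=(p_1-p_2)\log2$ and $\chi_3=-p_1\log 3$, up to normalization. So \eqref{Eq main} holds with $\kappa=3$ when $p_1>\frac12$, while no bound beyond a fixed power of the logarithm holds in general when $p_1<\frac12$.

No weights need to be excluded if $|r_i|=\theta^{-l_i}$ for some $\theta>1$ and positive integers $l_i$ with $\gcd(l_1,\dots,l_n)=1$. In this case $\K=\Q(\theta)$ and $\chi_v=(\sum_ip_il_i)\log|\theta|_v$. Hence (A) fails exactly when $\theta$ is an algebraic integer whose other conjugates lie in the closed unit disc, that is, when $\theta$ is a Pisot or a Salem number. For the Bernoulli convolution $\nu_\lambda$, the law of $\sum_{j\geq0}\pm\lambda^j$ with fair independent signs, we obtain a complete answer.

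\begin{theorem}\label{Bernoulli}
Let $\lambda\in(0,1)$ be algebraic. Then $\nu_\lambda\in\mathcal L_\infty$ if and only if $\lambda=\frac12$ or $\lambda^{-1}$ is neither a Pisot nor a Salem number.
\end{theorem}

This solves the problem, posed in Sahlsten's survey \cite[Section 2.1]{Sahlsten}, of characterising the non-Salem algebraic parameters for which $\nu_\lambda$ has faster than polylogarithmic decay.

We next place these results in context. Algom, Rodriguez Hertz and Wang \cite{ARW} proved logarithmic decay for self conformal measures unless the IFS is conjugate to a linear non-Diophantine one, and raised the possibility that this rate is optimal in the Diophantine case. Polynomial decay has since been established for all analytic IFSs containing a non-affine map \cite{ARW2, BakerSahlsten, BB1, ACWW}, so among analytic IFSs only the self-similar ones remain. For these, polynomial decay holds outside a zero dimensional set of ratios \cite{Solomyak}, but it is known explicitly only for special families such as Garsia numbers \cite{DFW, Streck}. Apart from such families, the best bounds we know of in the setting of Theorem \ref{Main} are fixed powers of the logarithm. They are due to Kershner \cite{Kershner} and Dai \cite{Dai} for rational Bernoulli convolutions, to Bufetov-Solomyak \cite{BufSol} and Gao-Yip \cite{GaoYip} for algebraic ones, to Varj\'u-Yu \cite{VY} for commensurable ratios (including case (B)), and to Li-Sahlsten \cite{LS} for incommensurable ratios.

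In the opposite direction, Baker-Banaji \cite{BB2} constructed Rajchman self-similar measures with arbitrarily slow decay, using Liouville translations. They also report work in progress of Paukkonen-Sahlsten-Streck, giving Diophantine examples whose decay is only logarithmic along a sequence; Theorem \ref{Sharp} is a statement of the same kind. For Salem parameters, Marshall-Maldonado and Solomyak \cite[Appendix B]{MS} excluded superlogarithmic decay for biased Bernoulli convolutions, and obtained a weaker lower bound in the unbiased case.

The proof of Theorem \ref{Main} goes as follows. If $\cF_q(\nu)$ is large, then with substantial probability the randomly rescaled frequencies $q\,r_{i_1}\cdots r_{i_j}$ are rarely far from a lattice. In Section \ref{Section walk} we round them to algebraic numbers. This produces a sum with few terms that is non-zero, yet extremely small at a place where the IFS contracts. Liouville's inequality, which underlies the earlier bounds for commensurable ratios, shows that such a sum has $\gg\log N$ terms, where $N\asymp\log|q|$. We replace it by Theorem \ref{Sparse}, proved in Section \ref{Section sparse}. In Section \ref{Section runs} we combine this Theorem with Dirichlet's principle to find $\gg(\log N)^2/\log\log N$ well separated groups of terms, which yields $\kappa=2$. In Section \ref{Section gates} we show that, under the extra assumption, each group either has $\gg \log N$ terms or forces a planar random walk to pass near a prescribed point. This gains another factor of $\log N$. Sections \ref{Section proof} and \ref{Section lower} complete the proofs.

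Several ingredients are borrowed. The reduction to a random walk of frequencies follows Varj\'u-Yu \cite{VY}. The auxiliary polynomial is in the style of Mahler's method, and the zero estimate is a variant of the Wronskian argument of Brownawell-Masser \cite{BM}. Simultaneous approximation of the exponents is a familiar device for lacunary polynomials, see e.g. \cite{FFK}. Series with Hadamard gaps at algebraic points were treated by Corvaja-Zannier \cite{CZ} through the Subspace Theorem, which we do not use. The lower bounds start from Salem's multipliers with small conjugates \cite{Salem}.

Finally, we stress that we do not obtain polynomial decay, which remains open even for $\nu_{2/3}$. We also say nothing about transcendental ratios, or about the borderline weights for which (A) fails and $\chi_v=0$ at an active place.

\section{An effective lower bound for sparse sums}\label{Section sparse}

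\subsection{Preliminaries}
Let $\LL$ be a number field. For a place $w$ of $\LL$ above $p\leq\infty$, we normalize $|\cdot|_w$ so that it restricts to $|\cdot|_p^{[\LL_w:\Q_p]/[\LL:\Q]}$ on $\Q$. The triangle inequality and the product formula then both hold. For a non-zero vector or polynomial $P$ over $\LL$, let $|P|_w$ be the largest absolute value of a coefficient, and let $h(P)=\sum_w\log|P|_w$. We use two standard facts, see \cite[Sections 2.9 and 1.6]{BG}.
\begin{itemize}
\item \textit{Siegel's lemma.} A system of $M$ homogeneous linear equations over $\LL$ in $U\geq2M$ unknowns, whose rows have height at most $h_0$, has a non-zero solution of height at most $h_0+\log U+O_\LL(1)$.
\item \textit{Gelfond's inequality.} If $P$ divides $Q\neq0$ in $\LL[Z,Y]$, then $h(P)\leq h(Q)+\deg_ZQ+\deg_YQ$.
\end{itemize}
Let $\Sigma$ be a finite set of places containing the archimedean ones. The ring of $\Sigma$-integers is $\mathcal O_\Sigma=\{x\in\LL:|x|_w\leq1\text{ for }w\notin\Sigma\}$.

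\begin{theorem}\label{Sparse}
Let $v\in\Sigma$ and $0<\gamma\leq1$. There are $\delta,B,t_0>0$, depending only on $\LL,\Sigma,\gamma$, with the following property. Let $t\geq t_0$, and let $1\leq k,D\leq\delta t$ and $1\leq a_1\leq\dots\leq a_k$ be integers. Let $X,y,b_1,\dots,b_k\in\mathcal O_\Sigma$ satisfy
$$0<|X|_v\leq e^{-\gamma t},\qquad\text{and}\qquad |X|_w\leq e^t,\quad|y|_w\leq e^{Dt},\quad|b_i|_w\leq e^{\delta t}\quad\text{for all }w\in\Sigma.$$
If $y+\sum_{i\leq l}b_iX^{a_i}\neq0$ for every $0\leq l\leq k$, then
$$\Big|y+\sum_{i=1}^kb_iX^{a_i}\Big|_v\geq e^{-BkDt}.$$
\end{theorem}

The point is that the exponent is linear in $k$. Iterating Liouville's inequality gives an exponent that grows exponentially with $k$.

\subsection{A zero estimate}
We write $\ord$ for the order at $Z=0$ of a Puiseux series in $Z$. The \textit{bidegree} of a polynomial in $Z,Y$ is $(\deg_Z,\deg_Y)$.

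\begin{Lemma}\label{Zero}
Let $E,J,k\geq1$, and let $P\in\LL[Z,Y]$ be irreducible, of bidegree at most $(E,J)$. Let $g=\sum_{i=1}^kb_iZ^{a_i}\in\LL[Z]$ with all $a_i\geq1$. If $\ord P(Z,-g(Z))>7J^2kE$, then $P$ is a constant multiple of $Y+\sum_{a_i\leq E}b_iZ^{a_i}$.
\end{Lemma}

\begin{proof}
The assumption forces $\deg_YP\geq1$. Factor $P$ as a polynomial in $Y$ over the field of Puiseux series. Its leading coefficient has order at most $E$, so some root $\varphi$ satisfies
\begin{equation}\label{Eq contact}
\ord(\varphi+g)>(7J^2kE-E)/J\geq6JkE.
\end{equation}
In particular $\ord\varphi>0$. Put $\vartheta=Z\frac{d}{dZ}$ and $\Theta=\prod_{i=1}^k(\vartheta-a_i)$. This operator acts diagonally on monomials and annihilates $g$, so $\ord\Theta\varphi>6JkE$.

As $P$ is irreducible, $P_Y(Z,\varphi)\neq0$. For $G\in\LL[Z,Y]$, implicit differentiation gives
$$\vartheta\big(G(Z,\varphi)\big)=\frac{(\partial G)(Z,\varphi)}{P_Y(Z,\varphi)},\qquad\text{where }\ \partial G:=Z(P_YG_Z-P_ZG_Y).$$
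The map $\partial$ raises the bidegree by at most $(E,J)$. On the curve $Y=\varphi$ we have
$$\vartheta\big(G/P_Y^{2l}\big)=\big(P_Y\,\partial G-2l\,G\,\partial P_Y\big)/P_Y^{2l+2}.$$
By induction, $\Theta\varphi=G(Z,\varphi)/P_Y(Z,\varphi)^{2k}$ for some $G$ of bidegree at most $(2kE,2kJ+1)$.

Suppose $\Theta\varphi\neq0$. Then $P$ does not divide $G$. Taking the resultant in $Y$ (or $G$ itself if $\deg_YG=0$), we find in the ideal $(P,G)$ a non-zero element of $\LL[Z]$ of degree at most $2kEJ+(2kJ+1)E\leq5JkE$. Every polynomial in $Z$ and $\varphi$ has non-negative order. Hence $\ord\Theta\varphi\leq\ord G(Z,\varphi)\leq5JkE$, a contradiction.

So $\Theta\varphi=0$, and therefore $\varphi$ is a polynomial. Since $Y-\varphi$ divides $P$, we have $\deg\varphi\leq E$, and \eqref{Eq contact} gives $\varphi=-\sum_{a_i\leq E}b_iZ^{a_i}$. The irreducibility of $P$ finishes the proof.
\end{proof}

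\subsection{Proof of Theorem \ref{Sparse}}
Let $s=|\Sigma|$. Fix an even integer $J\geq(4s+10)/\gamma$, and put $B=8sJ^3+1$ and $M=J^2D/2$. Implied constants depend only on $\LL,\Sigma,\gamma$. We take $\delta$ small in terms of them, and then $t_0$ so large that $\log t\leq\delta t$ for $t\geq t_0$. Let $g(Z)=\sum_ib_iZ^{a_i}$, and suppose towards a contradiction that $|y+g(X)|_v<e^{-BkDt}$.

We begin with two estimates, valid for any $P\in\LL[Z,Y]$ of bidegree at most $(JD,J)$. First, each coefficient $c$ of $P(Z,-g(Z))$ is a sum of $t^{O(1)}$ terms, each equal up to sign to a coefficient of $P$ times at most $J$ of the $b_i$. So
\begin{equation}\label{Eq coeff}
|c|_w\leq|P|_w\,e^{O(\delta t)}\ \text{ for }w\in\Sigma,\qquad|c|_w\leq|P|_w\ \text{ for }w\notin\Sigma.
\end{equation}
Secondly, $|g(X)|_v\leq ke^{(\delta-\gamma)t}\leq\frac12$, so $|y|_v\leq1$. It follows that
\begin{equation}\label{Eq close}
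|P(X,y)-P(X,-g(X))|_v\leq|P|_v\,e^{O(\delta t)-BkDt}.
\end{equation}

\noindent\textbf{An algebraic relation between $X$ and $y$:} We look for $Q\neq0$ of bidegree at most $(JD,J)$ with $\ord Q(Z,-g(Z))\geq M$. These are $M$ linear equations in $(JD+1)(J+1)\geq2M$ unknowns, and the rows have height $O(\delta t)$. By Siegel's lemma there is a solution with $h(Q)=O(\delta t)$. By \eqref{Eq coeff} and \eqref{Eq close},
$$|Q(X,y)|_v\leq|Q|_v\,e^{O(\delta t)-\gamma Mt}.$$
At the other places of $\Sigma$ we have $|Q(X,y)|_w\leq|Q|_we^{2JDt+O(\delta t)}$, and outside $\Sigma$ we have $|Q(X,y)|_w\leq|Q|_w$. Since $\gamma M\geq(2s+5)JD$, the product of these bounds is less than $1$. Therefore $Q(X,y)=0$. Let $P$ be an irreducible factor of $Q$ in $\LL[Z,Y]$ with $P(X,y)=0$. As $D\leq\delta t$, Gelfond's inequality gives $h(P)=O(\delta t)$.

\medskip
\noindent\textbf{From smallness to formal vanishing:} Let $F(Z)=P(Z,-g(Z))$. We claim that $\ord F\geq8J^3kD$. We may assume $F\neq0$; let $cZ^m$ be its lowest term. By \eqref{Eq coeff} and the product formula, $|c|_v\geq|P|_ve^{-O(\delta t)}$. The remaining terms of $F(X)$ contribute at most $|P|_ve^{O(\delta t)-\gamma t}|X|_v^m$, so the lowest term dominates. The product formula also gives $|X|_v\geq e^{-st}$. Hence
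$$|F(X)|_v\geq|P|_v\,e^{-O(\delta t)-smt}.$$
Comparing with \eqref{Eq close}, where now $P(X,y)=0$, we get $sm\geq BkD-1$. This proves the claim.

Lemma \ref{Zero}, applied with $E=JD$, shows that $P$ is a multiple of $Y+\sum_{a_i\leq JD}b_iZ^{a_i}$. Then $P(X,y)=0$ says that one of the partial sums vanishes, contrary to our assumption. \hfill$\Box$

\section{The random walk of frequencies and its rounding}\label{Section walk}

\subsection{Preliminaries}
Fix $\Phi$ and $\mathbf p$ as in Theorem \ref{Main}. From now on constants may depend on them. Translating $\nu$ does not change $|\cF_q(\nu)|$, so we assume $x_1=0$. Let $V\subset\R$ be the $\K$-span of $x_1,\dots,x_n$. It has finite dimension over $\Q$. For a word $I=(i_1,\dots,i_l)$ write $f_I=f_{i_1}\circ\dots\circ f_{i_l}$ and $r_I=r_{i_1}\cdots r_{i_l}$.

\begin{Claim}\label{Basis}
There are $\ell\geq1$ and a $\Q$-basis $\mathcal B$ of $V$ such that each element of $\mathcal B$ has the form $f_I(0)-f_{I'}(0)$, with $I,I'$ of length $\ell$ and $r_I=r_{I'}$.
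\end{Claim}

\begin{proof}
We have $f_i\circ f_j-f_j\circ f_i=(1-r_i)(1-r_j)(x_i-x_j)$. Adding a common prefix $I$ to the two words multiplies this difference by $r_I$, and adding a common suffix does not change it. It remains to note that the numbers $r_I$ span $\K$ over $\Q$.
\end{proof}

Draw a word $I$ of length $\ell$ according to $\mathbf p^\ell$. Let $\rho=r_I$, and let $\cR\subset\K$ be the finite set of its values. With $m_\rho(q):=\E\left(e^{2\pi iqf_I(0)}\,\middle|\,r_I=\rho\right)$, self-similarity gives
\begin{equation}\label{Eq ss}
\cF_q(\nu)=\E\big(m_\rho(q)\,\cF_{\rho q}(\nu)\big).
\end{equation}
We say that $x\in\R$ is \textit{$\eta$-resonant} if $d(xb,\Z)<\eta$ for all $b\in\mathcal B$. By Claim \ref{Basis}, for each $\eta>0$ there is $c_\eta>0$ such that
\begin{equation}\label{Eq kill}
\E|m_\rho(x)|\leq e^{-c_\eta}\quad\text{whenever }x\text{ is not }\eta\text{-resonant}.
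\end{equation}
Until the end of Section \ref{Section proof} we write $\chi_w=-\E\log|\rho|_w$, for a place $w$ of any number field containing $\K$. This only multiplies the exponents from the introduction by positive constants.

\subsection{Rounding frequencies to algebraic numbers}

\begin{Lemma}\label{Round}
There are a number field $\K\subseteq\LL\subset\R$, a finite set of places $\Sigma$ containing the archimedean ones, a place $v\in\Sigma$ with $\chi_v>0$, a number $\eta>0$ and a map $z:\R\to\mathcal O_\Sigma$, such that every $\rho\in\cR$ is a unit of $\mathcal O_\Sigma$ and:
\begin{enumerate}
\item $|z(x)|_v=O(1)$, and $|z(x)|_w=O(1+|x|)$ for $w\in\Sigma$. Also, $z(x)\neq0$ when $|x|$ is large.
\item For $\rho\in\cR$ and $x\in\R$, the number $z(x/\rho)-z(x)/\rho$ lies in a fixed finite set. It vanishes if both $x$ and $x/\rho$ are $\eta$-resonant.
\item In case (A) we may take $\LL=\K$ and any $v$ as in (A), and then $z(x)=bx+O(1)$ for a fixed real $b\neq0$.
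\end{enumerate}
\end{Lemma}

\begin{proof}
Let $\Lambda_x:V\to\Q$ be the $\Q$-linear map sending each $b\in\mathcal B$ to an integer nearest to $xb$. For $b\in V$ define $\psi_b(x)\in\K$ by
$$\operatorname{Tr}_{\K/\Q}\big(a\,\psi_b(x)\big)=\Lambda_x(ab)\quad\text{for all }a\in\K.$$
Fix $b$, and let $a$ run through a $\Q$-basis of $\K$. The right hand side has bounded denominator, so $\psi_b(x)$ stays in a fixed fractional ideal. It also equals $a\cdot xb+O(1)$. The matrix $(\sigma(a))_{\sigma,a}$, where $\sigma$ ranges over the embeddings of $\K$ in $\mathbb C$, is invertible. Hence
\begin{equation}\label{Eq psi}
\psi_b(x)=xb+O(1),\qquad\sigma(\psi_b(x))=O(1)\ \text{ for }\sigma\neq\mathrm{id}.
\end{equation}
Next, consider the functional $b'\mapsto\Lambda_{x/\rho}(b')-\Lambda_x(b'/\rho)$ on $V$. Its values on $\mathcal B$ have bounded denominators. They are $O(1)$ in general, and $O(\eta)$ if $x$ and $x/\rho$ are $\eta$-resonant. So this functional lies in a finite set, and it is zero in the resonant case if $\eta$ is small. Thus each $\psi_b$ has property (2).

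In case (A), take $\LL=\K$ and $z=\psi_b$ for any non-zero $b\in V$. In case (B), there are non-zero $b,b'\in V$ such that $\alpha=b'/b$ is algebraic and not in $\K$. Take $\LL=\K(\alpha)$, let $v$ be the place given by $\LL\subset\R$, and put
$$z=\psi_{b'}-\alpha\,\psi_b .$$
Then $z(x)=O(1)$ by \eqref{Eq psi}. If $\sigma$ is an embedding of $\LL$ that fixes $\K$ and moves $\alpha$, then $\sigma(z(x))=xb(\alpha-\sigma(\alpha))+O(1)$, which is non-zero for large $|x|$. In both cases the remaining assertions follow from \eqref{Eq psi}, once $\Sigma$ is large enough.
\end{proof}

\subsection{Jumps and runs}
Fix the data of Lemma \ref{Round}. Let $\rho_1,\rho_2,\dots$ be independent copies of $\rho$, and put $R_j=\rho_1\cdots\rho_j$, with $R_0=1$. Let $N$ be a large integer. We call $(\rho_1,\dots,\rho_N)$ \textit{typical} if
\begin{equation}\label{Eq typical}
\Big|\log|R_{j'}/R_j|_w+(j'-j)\chi_w\Big|\leq(j'-j)^{0.6}+N^{0.01}\qquad\text{for all }0\leq j<j'\leq N,\ w\in\Sigma.
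\end{equation}
This can only fail for pairs with $j'-j\gg N^{0.01}$. So by Hoeffding's inequality,
\begin{equation}\label{Eq atypical}
\PP\big((\rho_1,\dots,\rho_N)\text{ is not typical}\big)\leq\exp(-N^{0.001})\quad\text{for large }N.
\end{equation}

Now fix a real $\xi$ with $\big|\log|\xi|\big|\leq N^{0.7}$. All estimates below are uniform in $\xi$. Define
$$\xi_j:=\xi/R_j,\qquad S_j:=R_j\,z(\xi_j).$$
By Lemma \ref{Round},
\begin{equation}\label{Eq S}
S_j-S_{j-1}=d_jR_j,\qquad|S_j|_v=O(|R_j|_v),
\end{equation}
where $d_j$ lies in a fixed finite subset of $\mathcal O_\Sigma$, and $d_j=0$ if $\xi_{j-1}$ and $\xi_j$ are $\eta$-resonant. For a typical sequence $|\xi_j|$ is large when $N^{0.9}\leq j\leq N$, so
\begin{equation}\label{Eq nonzero}
S_j\neq0\quad\text{for }N^{0.9}\leq j\leq N.
\end{equation}

\begin{Definition}
A \emph{jump} is a time $j\geq1$ with $d_j\neq0$. We list the jumps as $\tau_1<\tau_2<\cdots$ and put $\tau_0=0$. A \emph{run} is a maximal string $\tau_a,\dots,\tau_{a'}$ of jumps in $[1,N]$ whose consecutive differences are smaller than $N^{0.7}$. It is \emph{effective} if $S_{\tau_{a'}}\neq S_{\tau_a-1}$.

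For $H\geq1$, let $\mathcal G(\xi,H)$ be the event that $(\rho_1,\dots,\rho_N)$ is typical and that there are at most $2H+1$ jumps in $[1,N]$.
\end{Definition}

We will always have $2H+1\leq(\log N)^3$. On $\mathcal G(\xi,H)$, every run then spans less than $N^{0.71}$ steps.

\section{A lower bound for the number of effective runs}\label{Section runs}

\begin{Proposition}\label{Runs}
There is $c_0>0$ such that the following holds for large $N$. If $2H+1\leq(\log N)^3$, then on $\mathcal G(\xi,H)$ the number of effective runs that begin in $[N^{0.9},N/2]$ is at least
$$m(N):=c_0\frac{(\log N)^2}{\log\log N}.$$
\end{Proposition}

\begin{proof}
Put $C_1=1+\max_{w\in\Sigma}|\chi_w|$ and $\gamma=\chi_v/(2C_1)$, and let $\delta,B$ be given by Theorem \ref{Sparse}. Fix an integer $A\geq 2$ with $1/A\leq\delta/2$. Consider a window $(U,W]\subset[N^{0.9},N/2]$, where $U$ is an integer and $W=U\lceil(\log N)^2\rceil$. There are $\gg\log N/\log\log N$ disjoint windows of this form. So it suffices to prove that more than $\log N/(10\log A)$ effective runs begin in each of them.

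Suppose instead that the effective runs beginning in $(U,W]$ start at the times $n_1<\dots<n_k$, where $A^k\leq N^{0.1}$. By Dirichlet's theorem on simultaneous approximation, there is an integer $1\leq D_0\leq A^k$ with $d(D_0n_i/U,\Z)\leq1/A$ for all $i$. Put $T=U/D_0$, so that $T\geq N^{0.8}$. Let $a_i$ be an integer nearest to $n_i/T$. Then
$$1\leq a_1\leq\dots\leq a_k\leq N^{0.2},\qquad|n_i-a_iT|\leq T/A.$$
Define
$$X:=\prod_{r\in\cR}r^{\lfloor T\cdot\PP(\rho=r)\rfloor},\qquad t:=C_1T.$$
For $w\in\Sigma$ we have $\log|X|_w=-T\chi_w+O(1)$. So $|X|_w\leq e^t$ and $|X|_v\leq e^{-\gamma t}$.

Write the increment of $S$ over the $i$-th effective run as $b_iX^{a_i}$. By \eqref{Eq S}, $b_i$ is the sum of $d_jR_jX^{-a_i}$ over the jumps $j$ of that run, so $b_i\in\mathcal O_\Sigma$. For such $j$ we have $|j-a_iT|\leq T/A+N^{0.71}$, and \eqref{Eq typical} gives
$$\log|R_jX^{-a_i}|_w\leq C_1T/A+O(N^{0.71}).$$
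Hence $|b_i|_w\leq e^{\delta t}$ for all $w\in\Sigma$.

Let $U'$ be the least time $\geq U$ by which all runs beginning in $[1,U]$ have ended, and define $W'$ from $W$ in the same way. Then $U'\leq2U$ and $W\leq W'\leq N$. Put $y=S_{U'}$. By Lemma \ref{Round}, $|y|_w\leq e^{O(U)}$ for $w\in\Sigma$. So $|y|_w\leq e^{Dt}$ for an integer $D=O(D_0)=O(N^{0.1})$, and $Dt=O(U)$. In particular $k,D\leq\delta t$.

Runs that are not effective leave $S$ unchanged. Thus every partial sum $y+\sum_{i\leq l}b_iX^{a_i}$ equals $S_j$ for some $j\in[U,N]$, and is non-zero by \eqref{Eq nonzero}. The full sum is $S_{W'}$. We now apply Theorem \ref{Sparse}, using the single term $b_1=0$, $a_1=1$ if $k=0$. It gives
$$|S_{W'}|_v\geq\exp\big(-O((k+1)U)\big)\geq\exp\big(-O(U\log N)\big).$$
On the other hand, \eqref{Eq S} and \eqref{Eq typical} give $|S_{W'}|_v\leq\exp(-\chi_vW/2)$. Since $W\geq U(\log N)^2$, this is a contradiction for large $N$.
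\end{proof}

\section{The probability of having few jumps}\label{Section gates}

In this Section we assume that (A) holds at a place $v$ such that $(\log|r_i|_v)_i$ and $(\log|r_i|)_i$ are not proportional. We use this $v$ in Lemma \ref{Round}. Write $u=v_0$, and extend $|\cdot|_u$ to $\R$ by continuity. With $\zeta:=b\xi$, part (3) of that Lemma gives
\begin{equation}\label{Eq u}
|S_j-\zeta|_u=O(|R_j|_u).
\end{equation}

\begin{Proposition}\label{Gates}
There is $c_1>0$ such that for large $N$ and $H=c_1\,m(N)\log N$, we have $\PP(\mathcal G(\xi,H))\leq e^{-H}$.
\end{Proposition}

\subsection{Locating a light run}
We first show that the value of $S$ before a run with few jumps determines two coordinates of the place where the run occurs.

\begin{Lemma}\label{Locate}
There is $c_2>0$ such that the following holds on $\mathcal G(\xi,H)$, for large $N$ and $2H+1\leq(\log N)^3$. Let $\tau_{i+1},\dots,\tau_{i'}$ be an effective run that begins in $[N^{0.9},N/2]$ and has at most $c_2\log N$ jumps. Then there is a time $j\in[\tau_{i+1}-1,\tau_{i'})$ such that
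\begin{equation}\label{Eq locate}
\log|R_j|_v=\log|S_{\tau_i}|_v+O(N^{0.1}),\qquad\log|R_j|_u=\log|S_{\tau_i}-\zeta|_u+O(N^{0.1}).
\end{equation}
\end{Lemma}

We call such a run \textit{light}.

\begin{proof}
Write $S=S_{\tau_i}$, and let $j$ be the last time in $[\tau_{i+1}-1,\tau_{i'}]$ with $S_j=S$. The run is effective, so $j<\tau_{i'}$. All jumps in $(j,j+N^{0.1}]$ belong to our run, and $S_{j'}\neq S$ for every $j'$ in this interval.

Let $A$ be a large integer, to be fixed shortly. The interval $(j,j+N^{0.1}]$ contains $\gg\log N/\log A$ disjoint intervals $(j+l,j+Al]$ with $l\geq N^{0.05}$. If $c_2$ is small in terms of $A$, one of them contains no jump. For this $l$, put $S'=S_{j+l}=S_{j+Al}$.

By \eqref{Eq S}, $(S'-S)/R_j$ is a non-zero $\Sigma$-integer of absolute value at most $e^{O(l)}$ at each place of $\Sigma$. By the product formula there is $C_2$, independent of $A$, with
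$$\Big|\log|S'-S|_w-\log|R_j|_w\Big|\leq C_2l\qquad\text{for }w=u,v.$$
On the other hand, applying \eqref{Eq S}, \eqref{Eq u} and \eqref{Eq typical} at time $j+Al$,
$$|S'|_v\leq|R_j|_v\,e^{-\chi_vAl/2},\qquad|S'-\zeta|_u\leq|R_j|_u\,e^{-\chi_uAl/2}.$$
Fix $A$ with $A\min(\chi_u,\chi_v)>4C_2$. The triangle inequality then gives $|S|_v\asymp|S'-S|_v$ and $|S-\zeta|_u\asymp|S'-S|_u$. Since $l\leq N^{0.1}$, we obtain \eqref{Eq locate}.
\end{proof}

\subsection{Proof of Proposition \ref{Gates}}
Consider the random walk
$$\phi_j:=\chi_u\log|R_j|_v-\chi_v\log|R_j|_u .$$
Its steps are i.i.d., bounded and centred. They are not identically zero, by our assumption and since $r_i^\ell\in\cR$ for all $i$. Let $\mathfrak F_j$ be the $\sigma$-algebra generated by $\rho_1,\dots,\rho_j$. Each $\tau_i$ is a stopping time. When $\tau_i<\infty$ and $S_{\tau_i}\notin\{0,\zeta\}$, define the $\mathfrak F_{\tau_i}$-measurable quantities
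$$l_i:=\left\lfloor\frac{\log|R_{\tau_i}|_u-\log|S_{\tau_i}-\zeta|_u}{\chi_u}\right\rfloor,\qquad Y_i:=\chi_u\log|S_{\tau_i}|_v-\chi_v\log|S_{\tau_i}-\zeta|_u.$$
Let $E_i$ be the event that these are defined, that $l_i\geq\frac12N^{0.7}$, and that $|\phi_{\tau_i+l_i}-Y_i|\leq l_i^{0.4}$. By the strong Markov property and the Berry-Esseen Theorem, a walk of $l$ steps lands in a given interval of length $2l^{0.4}$ with probability $O(l^{-0.1})$. So for large $N$,
\begin{equation}\label{Eq Ei}
\PP(E_i\mid\mathfrak F_{\tau_i})\leq N^{-0.06}.
\end{equation}

\begin{Claim}\label{Event}
On $\mathcal G(\xi,H)$, if $\tau_{i+1},\dots,\tau_{i'}$ is a light run, then $E_i$ holds and $\tau_i+l_i<\tau_{i'}+N^{0.7}$.
\end{Claim}

\begin{proof}
Take $j$ as in Lemma \ref{Locate}, and put $l=j-\tau_i$. Since a run begins at $\tau_{i+1}\geq N^{0.9}$, we have $l\geq N^{0.7}-1$. By \eqref{Eq locate} and \eqref{Eq typical}, $l_i=l+O(l^{0.6})$. So $l_i\geq\frac12N^{0.7}$, and $\tau_i+l_i=j+O(N^{0.6})$ is smaller than $\tau_{i'}+N^{0.7}\leq N$. Applying \eqref{Eq typical} between the times $j$ and $\tau_i+l_i$ gives $\phi_{\tau_i+l_i}=\phi_j+O(l^{0.36})$. Finally, $\phi_j=Y_i+O(N^{0.1})$ by \eqref{Eq locate}. Thus $|\phi_{\tau_i+l_i}-Y_i|=O(l^{0.36})\leq l_i^{0.4}$.
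\end{proof}

Take $c_1=\min(c_2/8,\,0.005)$, and suppose that $\mathcal G(\xi,H)$ occurs. At most $(2H+1)/(c_2\log N)\leq m(N)/2$ runs have more than $c_2\log N$ jumps. So by Proposition \ref{Runs} there are at least $m(N)/2$ light runs. Keep every second one. Distinct runs are at least $N^{0.7}$ apart, so Claim \ref{Event} provides indices $0\leq i_1<\dots<i_k\leq2H$, with $k\geq m(N)/4$, such that
\begin{equation}\label{Eq chain}
E_{i_1},\dots,E_{i_k}\text{ all hold,}\qquad\text{and}\qquad\tau_{i_a}+l_{i_a}\leq\tau_{i_{a+1}}\ \text{ for }a<k.
\end{equation}
For a fixed set of indices, the event $E_{i_a}\cap\{\tau_{i_a}+l_{i_a}\leq\tau_{i_{a+1}}\}$ belongs to $\mathfrak F_{\tau_{i_{a+1}}}$. Conditioning successively and using \eqref{Eq Ei}, we see that \eqref{Eq chain} has probability at most $N^{-0.06k}$. There are at most $2^{2H+1}$ sets of indices. Hence
$$\PP(\mathcal G(\xi,H))\leq2^{2H+1}\exp\big(-0.015\,m(N)\log N\big)\leq2^{2H+1}e^{-3H}\leq e^{-H}.$$
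\hfill$\Box$

\section{Proof of Theorem \ref{Main}}\label{Section proof}

\subsection{The three error terms}
Let $|q|$ be large. Put $\chi=-\E\log|\rho|$, $N=\lfloor\log|q|/\chi\rfloor$ and $q_j=qR_j$. Iterating \eqref{Eq ss},
$$|\cF_q(\nu)|\leq\E(\Pi),\qquad\text{where }\ \Pi:=\prod_{j=1}^N|m_{\rho_j}(q_{j-1})|\leq1.$$
Let $\mathcal N$ be the number of $j\in[0,N-1]$ such that $q_j$ is not $\eta$-resonant. By \eqref{Eq kill} and successive conditioning, $\E(e^{c_\eta\mathcal N}\Pi)\leq1$. So for every $H\geq1$,
$$|\cF_q(\nu)|\leq e^{-c_\eta H}+\PP(\mathcal N\leq H).$$

To bound the last term we reverse time. The number $q_N$ takes at most $(N+1)^{|\cR|}$ values. For a typical sequence, $\big|\log|q_N|\big|=O(N^{0.6})\leq N^{0.7}$. Suppose that the sequence is typical, that $\mathcal N\leq H$, and that $q_N=\xi$. The reversed sequence $(\rho_N,\dots,\rho_1)$ is typical too, and the frequencies $\xi_j$ it generates from $\xi$ are $q_{N-j}$. It therefore has at most $2H+1$ jumps, so it belongs to $\mathcal G(\xi,H)$. Reversal preserves the law of the sequence. Together with \eqref{Eq atypical}, this gives
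\begin{equation}\label{Eq terms}
|\cF_q(\nu)|\leq e^{-c_\eta H}+\exp(-N^{0.001})+(N+1)^{|\cR|}\sup_{|\log|\xi||\leq N^{0.7}}\PP(\mathcal G(\xi,H)).
\end{equation}

\subsection{Choice of parameters}
In general we take $H=m(N)/3$. Every run contains a jump, so Proposition \ref{Runs} shows that $\mathcal G(\xi,H)$ is empty. Since $\log N=\log\log|q|+O(1)$, \eqref{Eq terms} gives \eqref{Eq main} with $\kappa=2$.

Under the extra assumption we take $H=c_1m(N)\log N$. By Proposition \ref{Gates}, the last term in \eqref{Eq terms} is at most $N^{O(1)}e^{-H}\leq e^{-H/2}$. This gives \eqref{Eq main} with $\kappa=3$.

Finally, let $h$ be a $C^2$ diffeomorphism defined on an interval containing the support of $\nu$. Write $\nu$ as a convex combination of measures $f_I\nu$ with $|r_I|\asymp|q|^{-2/3}$. The point $0=x_1$ lies in the support, and on the support we have
$$h(f_I(x))=h(f_I(0))+h'(f_I(0))\,r_Ix+O(|q|^{-4/3}).$$
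So $|\cF_q(h\nu)|\leq\sup_{|q'|\asymp|q|^{1/3}}|\cF_{q'}(\nu)|+O(|q|^{-1/3})$, and the bound passes to $h\nu$. \hfill$\Box$

\section{Proofs of Theorems \ref{Sharp} and \ref{Bernoulli}}\label{Section lower}

In this Section $\chi_v$ has its meaning from the introduction. By Minkowski's theorem, $\K$ contains an algebraic integer $\beta>1$ whose images under all the non-identity embeddings of $\K$ have modulus at most $\frac14$ (take $\beta=2$ if $\K=\Q$). We also use the following consequence of the integrality of traces: if $x\in\K$ is an algebraic integer whose images under these embeddings are $O(\varepsilon)$, then $d(x,\Z)=O(\varepsilon)$.

\subsection{Proof of Theorem \ref{Sharp}}
Let $\rho_1,\rho_2,\dots$ be i.i.d. with law $\sum_ip_i\delta_{r_i}$, and let $R_j=\rho_1\cdots\rho_j$. The translations are independent of the ratios, so
$$\cF_q(\nu)=\E\prod_{j\geq0}\omega(qR_j),\qquad\omega(x):=\frac{3+\cos2\pi x}{4}\geq\exp\big(-O(d(x,\Z)^2)\big).$$
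In particular, all factors are positive.

By our assumption and the law of large numbers, there is $c>0$ such that, with probability at least $\frac12$, we have $|R_j|_w\geq c$ for all $j$ and all $w\neq v_0$. At places that are not active, $|R_j|_w=1$. So there is an integer $G\geq1$ such that, on this event, every $G/R_j$ is an algebraic integer whose images under the non-identity embeddings are $O(1)$.

Fix $N$. The product $R_N$ takes at most $(N+1)^n$ values. Reversing the first $N$ steps, we find a value $R$ such that the following event has probability at least $\frac12(N+1)^{-n}$: $R_N=R$, and for all $j\leq N$ the number $GR_j/R$ is an algebraic integer whose images under the non-identity embeddings are $O(1)$.

Put $l=\lceil\log N\rceil$ and $q=G\beta^l/R$, so that $\log|q|\asymp N$. On the event above, $d(qR_j,\Z)=O(4^{-l})=O(1/N)$ for $j\leq N$. So these factors have product $\gg1$. For $j>N$ we have $|qR_j|\leq G\beta^l\max_i|r_i|^{j-N}$, so the remaining factors have product at least $e^{-O(l)}$. Therefore $\cF_q(\nu)\geq N^{-O(1)}\geq(\log|q|)^{-O(1)}$. Letting $N\to\infty$, we conclude that $\nu\notin\mathcal L_\infty$. \hfill$\Box$

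\subsection{Proof of Theorem \ref{Bernoulli}}
Let $\theta=\lambda^{-1}$. If $\theta$ is neither Pisot nor Salem then (A) holds, and Theorem \ref{Main} applies. If $\theta=2$ then $\nu_\lambda$ is uniform on an interval. If $\theta\neq2$ is Pisot then $\nu_\lambda$ is not Rajchman, by the Erd\H{o}s-Salem Theorem \cite{Salem}. It remains to treat a Salem number $\theta$. Such a number is a unit, and $\K=\Q(\theta)$.

Fix an integer $C$ with $\theta^C\geq8\beta$, and let $l$ be large. For $0\leq i<l$ put $y_i=2^i\beta^l$ and $q^{(i)}=\frac12y_i\theta^{4^l}$. Then $\log q^{(i)}\asymp4^l$, and
$$|\cF_{q^{(i)}}(\nu_\lambda)|=\prod_{j\leq4^l}|\cos(\pi y_i\theta^j)|,$$
where $j$ ranges over $\Z$. For $j\geq0$ the other conjugates of $y_i\theta^j$ have modulus at most $2^{-l}$, so $d(y_i\theta^j,\Z)=O(2^{-l})$. Hence the factors with $0\leq j\leq4^l$ have product $\gg1$. For $j<-Cl$ we have $y_i\theta^j\leq\frac14\theta^{j+Cl}$, so these factors also have product $\gg1$.

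The factors with $-Cl\leq j<0$ may be close to zero, and we handle them by averaging over $i$. Fix such a $j$, and let $x=\beta^l\theta^j$. This is an algebraic integer, all of whose conjugates have modulus at most $e^{O(l)}$. If $x\in\Z$, then $|\cos(\pi2^ix)|=1$ for all $i$. Otherwise $x$ is irrational, and taking norms gives $d(2^lx,\Z)\geq e^{-O(l)}$. In this case
$$\prod_{i=0}^{l-1}|\cos(\pi2^ix)|=\frac{|\sin(\pi2^lx)|}{2^l|\sin(\pi x)|}\geq e^{-O(l)}.$$
Multiplying over $j$, we get $\prod_{i<l}\prod_{-Cl\leq j<0}|\cos(\pi y_i\theta^j)|\geq e^{-O(l^2)}$. So for some $i<l$,
$$|\cF_{q^{(i)}}(\nu_\lambda)|\geq e^{-O(l)}\geq(\log q^{(i)})^{-O(1)}.$$
Letting $l\to\infty$, we conclude that $\nu_\lambda\notin\mathcal L_\infty$. \hfill$\Box$

\begin{thebibliography}{99}

\bibitem{ACWW} A. Algom, Y. Chang, M. Wu and Y.-L. Wu. Van der Corput and metric theorems for geometric progressions for self-similar measures. \textit{Math. Ann.}, 2025.

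\bibitem{ARW} A. Algom, F. Rodriguez Hertz and Z. Wang. Logarithmic Fourier decay for self conformal measures. \textit{J. Lond. Math. Soc.} 106, 2022. arXiv:2109.13017.

\bibitem{ARW2} A. Algom, F. Rodriguez Hertz and Z. Wang. Polynomial Fourier decay and a cocycle version of Dolgopyat's method for self conformal measures. arXiv:2306.01275.

\bibitem{BB1} S. Baker and A. Banaji. Polynomial Fourier decay for fractal measures and their pushforwards. \textit{Math. Ann.}, 2025.

\bibitem{BB2} S. Baker and A. Banaji. Self-similar and self-conformal measures with slow Fourier decay. arXiv:2602.05593.

\bibitem{BakerSahlsten} S. Baker and T. Sahlsten. Spectral gaps and Fourier dimension for self-conformal sets with overlaps. Preprint, 2023.

\bibitem{BG} E. Bombieri and W. Gubler. \textit{Heights in Diophantine geometry}. Cambridge University Press, 2006.

\bibitem{Bremont} J. Br\'emont. Self-similar measures and the Rajchman property. \textit{Ann. H. Lebesgue} 4, 2021.

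\bibitem{BM} W. D. Brownawell and D. W. Masser. Vanishing sums in function fields. \textit{Math. Proc. Cambridge Philos. Soc.} 100, 1986.

\bibitem{BufSol} A. I. Bufetov and B. Solomyak. On the modulus of continuity for spectral measures in substitution dynamics. \textit{Adv. Math.} 260, 2014.

\bibitem{CZ} P. Corvaja and U. Zannier. Some new applications of the Subspace Theorem. \textit{Compositio Math.} 131, 2002.

\bibitem{Dai} X.-R. Dai. When does a Bernoulli convolution admit a spectrum? \textit{Adv. Math.} 231, 2012.

\bibitem{DFW} X.-R. Dai, D.-J. Feng and Y. Wang. Refinable functions with non-integer dilations. \textit{J. Funct. Anal.} 250, 2007.

\bibitem{FFK} M. Filaseta, K. Ford and S. Konyagin. On an irreducibility theorem of A. Schinzel associated with coverings of the integers. \textit{Illinois J. Math.} 44, 2000.

\bibitem{GaoYip} X. Gao and C. H. Yip. On the fractional parts of certain sequences of $\xi\alpha^n$. arXiv:2408.02972.

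\bibitem{Kershner} R. Kershner. On singular Fourier-Stieltjes transforms. \textit{Amer. J. Math.} 58, 1936.

\bibitem{LS} J. Li and T. Sahlsten. Trigonometric series and self-similar sets. \textit{J. Eur. Math. Soc.} 24, 2022.

\bibitem{MS} J. Marshall-Maldonado and B. Solomyak. Quantitative weak mixing for typical Salem substitution suspension flows. arXiv:2601.15035.

\bibitem{PVZZ} A. D. Pollington, S. Velani, A. Zafeiropoulos and E. Zorin. Inhomogeneous Diophantine approximation on $M_0$-sets with restricted denominators. \textit{Int. Math. Res. Not.}, 2022.

\bibitem{Sahlsten} T. Sahlsten. Fourier transforms and iterated function systems. arXiv:2311.00585.

\bibitem{Salem} R. Salem. \textit{Algebraic numbers and Fourier analysis}. D. C. Heath, 1963.

\bibitem{Solomyak} B. Solomyak. Fourier decay for self-similar measures. \textit{Proc. Amer. Math. Soc.} 149, 2021.

\bibitem{Streck} L. Streck. On absolute continuity and maximal Garsia entropy for self-similar measures with algebraic contraction ratio. Preprint, 2023.

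\bibitem{VY} P. P. Varj\'u and H. Yu. Fourier decay of self-similar measures and self-similar sets of uniqueness. \textit{Anal. PDE} 15, 2022.

\end{thebibliography}

\end{document}
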